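\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3.2cm]{geometry}
\usepackage{hyperref}

\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sh}{\mathord}{mcy}{"58}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}

\title{A short proof of the potential Hilbert property for doubly elliptic K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

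\begin{document}

\begin{abstract}
Gvirtz-Chen and Mezzedimi showed that a K3 surface over a number field with two elliptic fibrations has the potential Hilbert property. We give a short proof in which the classification and finiteness theorems behind their argument are replaced by two computations modulo a prime $p$: one with a monodromy matrix, and one counting points on a quadric. The prime $p=617$ works for every surface.
\end{abstract}

\maketitle

\section{Introduction}

In this note we give a simpler proof of the following result of Gvirtz-Chen and Mezzedimi \cite[Theorem~1.1]{GM24}.

\begin{theorem}\label{thm:main}
If a K3 surface $X$ over a number field $k$ has two distinct elliptic fibrations, then $X(k')$ is not thin for some finite extension $k'/k$.
\end{theorem}

We also recover their absolute bound on $[k':k]$, in Remark~\ref{rem:bounded}.

A variety has the \emph{Hilbert Property} if its rational points do not form a thin set \cite[\S3.1]{Serre}, and the \emph{potential Hilbert Property} if this holds over a finite extension. Corvaja and Zannier \cite{CZ} used two elliptic fibrations to prove the Hilbert Property for the Fermat quartic. Demeio \cite{Demeio} turned their method into a general criterion. It requires $X\smallsetminus\Delta$ to be simply connected, where $\Delta$ is the union of the curves contracted by all the fibrations in use. This condition was verified for many K3 surfaces in \cite{GM21}. The remaining difficulty in Theorem~\ref{thm:main} lies in the covers of $X$ that are branched only along $\Delta$.

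In \cite{GM24} these covers are treated by dividing $X$ by a prime $p$ in its Tate--Shafarevich group, a construction already used by Bogomolov and Tschinkel \cite{BT}. This gives a K3 surface $Z$ dominating $X$, and two things have to be proved.
\begin{enumerate}
\item[(a)] \emph{The surface $Z$ has the potential Hilbert Property.} This is deduced there from Nikulin's finiteness theorems for Picard lattices \cite{Nikulin}, results on open K3 surfaces from \cite{KZ,GM21}, potential density \cite{BT}, and a separate study of Picard rank $2$.
\item[(b)] \emph{The covers in question remain irreducible over $Z$.} This is deduced from the finiteness of $\pi_1(X\smallsetminus\Delta)$, which rests on a theorem of Catanese, Keum and Oguiso \cite{CKO}, Garbagnati's classification of K3 quotients of abelian surfaces \cite{Garbagnati}, and results on Kummer surfaces and on Picard rank $20$.
\end{enumerate}

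We keep this plan but use none of those results. For (a), counting points on a quadric over $\FF_p$ gives a fibration on $Z$ whose fibres are all irreducible (Proposition~\ref{prop:irreducible}), so that no curve has to be removed from $Z$. For (b), we do not need to know that $\pi_1(X\smallsetminus\Delta)$ is finite: the monodromy modulo $p$ around one well-chosen singular fibre is enough (Proposition~\ref{prop:pi1}). These two arguments are the contribution of this note. They also make the prime explicit, whereas in \cite{GM24} it depends on a finite list of lattices that has not been determined. Besides textbook material we need only the theorems of Faltings and Merel, which already underlie Demeio's criterion; we reprove that criterion in the form we use.

Related ideas appear in two recent papers on higher-dimensional varieties. Gong \cite{Gong} finds a second Lagrangian fibration on a Tate--Shafarevich twist by lattice theory, in order to prove potential density. Xu \cite[\S2]{Xu} avoids \'etale covers by means of maps that are surjective on fundamental groups.

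\section{Elliptic K3 surfaces}

Everything in this section is known. We fix a number field $k$ and an algebraic closure $\ov k\subset\CC$; fundamental groups and homology groups are those of the complex points. An \emph{elliptic fibration} on a K3 surface $X$ is a morphism $f\colon X\to\PP^1$ whose generic fibre is a smooth, geometrically connected curve of genus $1$. No section is required. We write $B\subset\PP^1$ for the open set over which $f$ is smooth, $X_B=f^{-1}(B)$, and
\[r(f)=\sum_{t\in\PP^1(\ov k)}(m_t-1),\]
where $m_t$ is the number of irreducible components of $f^{-1}(t)$.

Two fibrations $f,g$ are \emph{distinct} if their fibre classes differ. These classes then intersect positively, by the Hodge index theorem. Let $\Delta(f,g)$ be the union of the curves contracted by both $f$ and $g$. Every fibre of $f$ or $g$ has a component that is not in $\Delta(f,g)$. In particular, $\Delta(f,g)$ lies in the reducible fibres of either fibration.

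We use Kodaira's table of singular fibres and their monodromies \cite[V.7--V.10]{BHPV}, and the following facts about K3 surfaces over $\ov k$. Here $\rho(X)\le20$ is the rank of $\Pic(X)$.
\begin{enumerate}
\item[(K1)] The fibre class of $f$ is primitive, and the Euler numbers of the singular fibres add up to $24$. Omitting one component from each reducible fibre leaves $(-2)$-curves spanning a negative definite lattice of rank $r(f)\le\rho(X)-2$ \cite[Chapter~11]{Huy}.
\item[(K2)] A nonzero isotropic class can be made nef by an isometry of $\Pic(X)$. A nonzero nef isotropic class is a multiple of the fibre class of an elliptic fibration \cite[\S\S2.3, 8.2]{Huy}.
\item[(K3)] If $\rho(X)\ge13$, then $X$ has an elliptic fibration with a section \cite[Corollary~14.3.8]{Huy}.
\item[(K4)] Let $J$ be the Jacobian fibration of $f$. The torsors under the generic fibre $J_\eta$ that are generic fibres of elliptic K3 surfaces form a subgroup $\Sh(J)\cong\Br(J)\cong(\QQ/\ZZ)^{22-\rho(X)}$ of the Weil--Ch\^atelet group \cite[\S\S11.4, 11.5]{Huy}. All these surfaces have the same Kodaira type over each point of $\PP^1$ \cite[Theorem~4.3.20]{CDL}.
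\end{enumerate}

\begin{lemma}\label{lem:division}
Let $f\colon X\to\PP^1$ be an elliptic K3 surface over $\ov k$ and $p$ a prime. There are an elliptic K3 surface $f_Z\colon Z\to\PP^1$, with fibre class $F$, and a finite \'etale $B$-morphism $\varphi\colon Z_B\to X_B$ such that
\[r(f_Z)=r(f),\qquad F\cdot\Pic(Z)\subset p\ZZ,\qquad \varphi_*H_1(Z_t,\ZZ)=pH_1(X_t,\ZZ)\quad(t\in B).\]
\end{lemma}

\begin{proof}
By (K4) we can solve $p[Z]=[X]$ in $\Sh(J)$. Adding an element of order $p$ if necessary, we may assume that $p$ divides the order of $[Z]$. The torsor $\Pic^m(Z_\eta)$ has class $m[Z]$. Hence every divisor on $Z_\eta$ has degree divisible by $p$, and $\Pic^p(Z_B/B)\cong X_B$ by uniqueness of smooth proper models. Define $\varphi(P)=[pP]$. On each fibre this is multiplication by $p$, once an origin is chosen.
\end{proof}

We turn to rational points. For the next lemma and part (1) of Proposition~\ref{prop:demeio}, compare van Luijk \cite{vL}.

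\begin{lemma}\label{lem:merel}
Let $f\colon X\to\PP^1$ be an elliptic K3 surface over $k$, and let $d\ge1$. There is a dense open set $\Omega_f\subset X_B$ such that, whenever $[K:k]\le d$, the fibre through any point of $\Omega_f(K)$ has infinitely many $K$-points.
\end{lemma}

\begin{proof}
By Merel's theorem \cite{Merel}, one integer $N\ge1$ kills the $K$-rational torsion of all elliptic curves over all such fields $K$. Let $H$ be an ample divisor, of degree $m$ on the fibres. For $P$ on a smooth fibre $E$, put $\tau(P)=[mP-H|_E]\in\Pic^0(E)$. This defines a finite morphism $\tau\colon X_B\to J_B$, and we take $\Omega_f=\{P: N\tau(P)\neq0\}$. If $P\in\Omega_f(K)$, then $E\cong\Pic^0(E)$ over $K$, and $\tau(P)$ has infinite order.
\end{proof}

A \emph{cover} of $X$ is a finite surjective $k$-morphism $\pi\colon Y\to X$ of degree at least $2$, with $Y$ normal and geometrically integral. A point of $X(k)$ \emph{avoids} the cover if it is not in $\pi(Y(k))$. The Hilbert Property means that, for each finite family of covers, the points avoiding all of them are Zariski dense. Part (2) below is the argument of Corvaja--Zannier and Demeio \cite[\S4]{Demeio}; see also \cite[Lemma~2.2]{Xu}.

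\begin{proposition}\label{prop:demeio}
Let $f,g$ be distinct elliptic fibrations on a K3 surface $X$, all defined over $k$.
\begin{enumerate}
\item The set $X(K)$ is Zariski dense for some finite extension $K/k$.
\item Let $\cY$ be a finite family of covers of $X$, and let $\cY_0$ consist of those that are \'etale outside $\Delta(f,g)$. If the $k$-points avoiding $\cY_0$ are Zariski dense, then so are those avoiding $\cY$.
\end{enumerate}
In particular, if $X\smallsetminus\Delta(f,g)$ is simply connected, then $X$ has the Hilbert Property over every number field $K\supset k$ for which $X(K)$ is dense.
\end{proposition}

\begin{proof}
(1) If $d$ is the degree of a finite morphism $X\to\PP^2$, then the points of degree at most $d$ are dense in $X$. Choose one in $\Omega_f\cap\Omega_g$, with residue field $K$. The fibre of $f$ through it has infinitely many $K$-points, almost all in $\Omega_g$, and it is not contracted by $g$. So infinitely many fibres of $g$ have infinitely many $K$-points.

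(2) Call a cover \emph{$f$-vertical} if its branch locus lies in finitely many fibres of $f$. By purity of the branch locus, $\cY_0$ consists of the members that are both $f$-vertical and $g$-vertical. It is therefore enough to prove the statement with $\cY_0$ replaced by the family $\cY_f$ of $f$-vertical members: we then apply it first to $(g,\cY_f)$ and next to $(f,\cY)$.

If $Y\in\cY\smallsetminus\cY_f$, then the generic fibre of $Y\to\PP^1$ is a smooth irreducible curve ramified over $X_\eta$. Its geometric components are conjugate, so all of them are ramified and have genus at least $2$. Hence, for all but finitely many $t\in B(k)$, the map $Y_t\to X_t$ is \'etale for each $Y\in\cY_f$, and $Y_t(k)$ is finite for each other $Y\in\cY$ by Faltings' theorem \cite{Faltings}.

Let $P\in\Omega_f(k)$ avoid $\cY_f$ and lie on such a fibre $E=X_t$. These points $P$ are dense by hypothesis. Take $P$ as the origin of $E$, and let $n$ be the factorial of the largest degree in $\cY$. We claim that $nE(k)$ avoids $\cY_f$. Suppose that $\pi\colon Y\to X$ is in $\cY_f$ and that $y\in Y_t(k)$ has $\pi(y)\in nE(k)$. The component $C$ of $Y_t$ through $y$ is an elliptic curve with origin $y$, and $\psi=\pi-\pi(y)\colon C\to E$ is an isogeny of degree dividing $n$. The dual isogeny shows that $nE(k)\subset\psi(C(k))$. Thus $\psi(z)=-\pi(y)$ for some $z\in C(k)$. This says that $\pi(z)=P$, a contradiction.

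It follows that all but finitely many points of the infinite set $nE(k)$ avoid $\cY$. So the closure of the set of points avoiding $\cY$ contains $E$, and hence $P$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

Fix a prime $p\ge617$. The next three statements concern surfaces over $\ov k$. We begin by choosing the fibration along which $X$ will be divided by $p$.

\begin{lemma}\label{lem:choice}
Every elliptic K3 surface $X$ has an elliptic fibration with a fibre of type $\mathrm{II}$, $\mathrm{III}$, $\mathrm{IV}$, $\mathrm{I}_b$ or $\mathrm{I}_b^*$, where $b\ge1$.
\end{lemma}

\begin{proof}
Otherwise every singular fibre of every fibration has type $\mathrm{I}_0^*$, $\mathrm{IV}^*$, $\mathrm{III}^*$ or $\mathrm{II}^*$. Such a fibre has Euler number $e\in\{6,8,9,10\}$ and $e-1$ components. By (K1), each fibration has three or four singular fibres, and $\rho(X)\ge2+24-2\cdot4=18$. By (K3), some fibration has a section.

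This section and two singular fibres form a tree of $(-2)$-curves with two vertices of valency at least $3$. Take the path joining these two vertices with multiplicity $2$, and add two further neighbours of each end with multiplicity $1$. The resulting divisor is orthogonal to all its components, so it is nef and isotropic. By (K2) and Zariski's lemma, it is a fibre of an elliptic fibration. Its type is $\mathrm{I}_b^*$ with $b\ge1$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:pi1}
Let $f,g$ be distinct elliptic fibrations on a K3 surface $X$, with $f$ as in Lemma~\ref{lem:choice}, and put $U=X\smallsetminus\Delta(f,g)$. Let $V\cong\ZZ^2$ be the fundamental group of a smooth fibre of $f$, and let $V_0$ be the kernel of $V\to\pi_1(U)$.
\begin{enumerate}
\item We have $V=V_0+pV$.
\item If $r(f)\le2$, then $U$ is simply connected.
\end{enumerate}
\end{proposition}

\begin{proof}
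As $X_B$ is Zariski open in $U$, the map $\pi_1(X_B)\to\pi_1(U)$ is surjective. In the exact sequence
\begin{equation}\label{eq:homotopy}
V\longrightarrow\pi_1(X_B)\longrightarrow\pi_1(B)\longrightarrow1,
\end{equation}
conjugation on the image of $V$ is given by the monodromy of $f$. Thus $V_0$ is stable under monodromy. Each singular fibre has a component $D\not\subset\Delta(f,g)$, say of multiplicity $m$. A small loop $\gamma_D$ around a general point of $D$ is trivial in $\pi_1(U)$, and its image in $\pi_1(B)$ is the $m$-th power of a loop around $f(D)$. Since conjugation by $\gamma_D$ is trivial in $\pi_1(U)$, the monodromy $T$ of the latter loop satisfies
\[(T^m-1)V\subset V_0.\]

(1) Apply this to the fibre given by Lemma~\ref{lem:choice}. For types $\mathrm{II}$, $\mathrm{III}$, $\mathrm{IV}$ we have $m=1$ and $\det(T-1)=1,2,3$ respectively, and we are done. For types $\mathrm{I}_b$ and $\mathrm{I}_b^*$ we have $m\le2$ and, in a suitable basis, $T=\pm\left(\begin{smallmatrix}1&b\\0&1\end{smallmatrix}\right)$ with $1\le b\le24$. So $T^m\not\equiv1\pmod p$, and the image of $V_0$ in $V/pV$ is nonzero. If it were a line, it would define a subgroup scheme of order $p$ in $J_B$, and the $j$-map of $f$ would factor through the modular curve $X_0(p)$. This is impossible: the $j$-map has a pole and so is nonconstant, $B$ is rational, and $X_0(p)$ has positive genus for $p>13$.

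(2) Here all fibres have at most three components, so they are reduced. Hence the images of the loops $\gamma_D$ normally generate $\pi_1(B)$. By \eqref{eq:homotopy}, $V$ surjects onto $\pi_1(U)$, which is therefore abelian. The homology sequence of the pair $(X,U)$ now identifies $\pi_1(U)$ with the cokernel of the map
\[H_2(X,\ZZ)\longrightarrow\bigoplus\nolimits_C\ZZ,\qquad x\longmapsto(x\cdot C)_C,\]
where $C$ runs over the components of $\Delta(f,g)$. These curves form a basis of a lattice $0$, $A_1$, $A_1^{\oplus2}$ or $A_2$. None of these has a proper even overlattice, so their span is primitive in the even unimodular lattice $H_2(X,\ZZ)$. Hence the map is surjective.
\end{proof}

The next proposition provides the second fibration on $Z$. A \emph{root} is a lattice vector of square $-2$.

\begin{proposition}\label{prop:irreducible}
Let $f_Z\colon Z\to\PP^1$ be an elliptic K3 surface with fibre class $F$. If $r(f_Z)\ge3$ and $F\cdot\Pic(Z)\subset p\ZZ$, then $Z$ has an elliptic fibration all of whose fibres are irreducible.
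\end{proposition}

\begin{proof}
Put $L=\Pic(Z)$. Components of reducible fibres are roots, so by (K2) it suffices to find a nonzero isotropic vector of $L\otimes\QQ$ that is orthogonal to no root of $L$.

Write $F\cdot L=n\ZZ$ and $u=F/n$. Then $M=L+\ZZ u$ is an even lattice, and $M/L$ is cyclic of order $n$, generated by $u$. As $p\mid n$, there is a homomorphism
\[\lambda\colon M\to\FF_p,\qquad\lambda(L)=0,\quad\lambda(u)=1.\]
Choose $s\in M$ with $s\cdot u=1$. Subtracting a multiple of $u$, we arrange that $s^2=0$. Then $M=\langle u,s\rangle\oplus W$, with $W$ negative definite of rank at most $18$. Let $R\subset W$ be the sublattice spanned by the roots, and let $r$ be its rank. Fibre components lie in $u^\perp=\ZZ u\oplus W$, so $r\ge r(f_Z)\ge3$ by (K1).

We claim that some $w\in R$ satisfies, in $\FF_p$,
\begin{equation}\label{eq:w}
\tfrac12w^2-\lambda(w)=\lambda(s),\qquad x\cdot w\neq\lambda(x)\quad\text{for every root }x\in W.
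\end{equation}
The lattice $R$ is a sum of ADE lattices of total rank at most $18$. So its discriminant has no prime factor above $19$, and $R/pR$ is a nondegenerate quadratic space. The Coxeter numbers of the summands are at most $34$, so $R$ has at most $18\cdot34=612$ roots. Completing the square turns the equation in \eqref{eq:w} into $(w-w_0)^2=c$. As $r\ge3$, this has at least $(p-1)p^{r-2}$ solutions in $R/pR$, for any $c$ \cite[Theorems~6.26 and~6.27]{LiNi}. Each pair of roots $\pm x$ excludes one affine hyperplane. On it the equation still has degree $2$, because $x^\perp\subset R/pR$ is nondegenerate, and so it has at most $2p^{r-2}$ solutions there. In total at most $612p^{r-2}$ solutions are excluded. Since $612<p-1$, the claim follows.

Now put
\[e=s+w-\tfrac12w^2\,u.\]
Then $e^2=0$, $e\cdot u=1$ and $\lambda(e)=0$. Every vector of $M$ orthogonal to $e$ has the form
\[v=ae+x-(x\cdot w)u,\qquad a\in\ZZ,\ x\in W,\]
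and $v^2=x^2$. If $v$ is a root, then so is $x$, and $\lambda(v)=\lambda(x)-x\cdot w\neq0$ by \eqref{eq:w}. Hence $v\notin L$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $f$ on $X_{\ov k}$ as in Lemma~\ref{lem:choice}. By hypothesis there is a fibration $g$ distinct from $f$. We enlarge $k$ so that both are defined over it, and put $U=X\smallsetminus\Delta(f,g)$. If $r(f)\le2$, the theorem follows from Propositions~\ref{prop:pi1}(2) and~\ref{prop:demeio}.

Suppose that $r(f)\ge3$, and take $Z$ and $\varphi\colon Z_B\to X_B$ from Lemma~\ref{lem:division}. Proposition~\ref{prop:irreducible} gives a fibration $h$ on $Z$ with irreducible fibres. It is distinct from $f_Z$, which has a reducible fibre, and $\Delta(f_Z,h)=\emptyset$. Enlarge $k$ so that these data are defined over it and, by Proposition~\ref{prop:demeio}(1), so that $Z(k)$ is dense. As $Z$ is simply connected, it has the Hilbert Property over $k$ by the same proposition.

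The subgroup $\varphi_*\pi_1(Z_B)$ of $\pi_1(X_B)$ surjects onto $\pi_1(B)$ and contains the image of $pV$. By Proposition~\ref{prop:pi1}(1), $pV$ and $V$ have the same image in $\pi_1(U)$. It follows from \eqref{eq:homotopy} that
\[\pi_1(Z_B)\longrightarrow\pi_1(U)\quad\text{is surjective.}\]

Let $\cY$ be a finite family of covers of $X$, and let $\cY_0$ consist of those that are \'etale over $U$. For $Y\in\cY_0$, this surjectivity shows that the finite \'etale $Z_B$-scheme $Y\times_XZ_B$ is geometrically connected. By normalisation it extends to a cover $Y'$ of $Z$. The points $z\in Z_B(k)$ that avoid all the $Y'$ are dense in $Z$. Their images $\varphi(z)$ avoid $\cY_0$ and are dense in $X$. By Proposition~\ref{prop:demeio}(2), the points avoiding $\cY$ are dense as well. Thus $X(k)$ is not thin.
\end{proof}

\begin{remark}\label{rem:bounded}
As in \cite{GM24}, the degree $[k':k]$ can be bounded independently of $X$ and $k$. For this we replace Proposition~\ref{prop:demeio}(1) by a theorem of Lai and Nakahara \cite[Theorem~4.14]{LaNa}: the rational points of an elliptic K3 surface become dense over an extension of absolutely bounded degree. It remains to bound the fields of definition of $f$, $g$, $\varphi$ and $h$.

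The Galois group acts on the geometric Picard lattice of a K3 surface through a finite subgroup of $\mathrm{GL}_{20}(\ZZ)$, whose order is bounded. Once this action is trivial, each elliptic pencil gives a morphism to a conic, and so is defined over a further extension of degree at most $2$. This deals with $f$ and $g$, and with $h$ once $Z$ is defined.

After a bounded extension there is a point $x\in X_B(k)$. The covering $\varphi$, with a chosen point over $x$, corresponds to an open subgroup of index $p^2$ in the geometric \'etale fundamental group of $(X_B,x)$. By \eqref{eq:homotopy} that group has at most $25$ topological generators, so for $p=617$ the number of such subgroups is bounded. The Galois group permutes them, and $\varphi$ descends to the fixed field of the stabiliser. So does $Z$, being the minimal smooth projective model of $Z_B$.
\end{remark}

\end{document}
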